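\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{numrmk}[prop]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\upst}{^{\ast}}
\newcommand{\com}{^{\scriptscriptstyle\bullet}}
\newcommand{\lcom}{_{\scriptscriptstyle\bullet}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\Gg}{{\mathfrak g}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\Cech}{\check{C}}
\newcommand{\ddr}{d_{DR}}
\newcommand{\eps}{\epsilon}

\title{On the Spectral Sequence of a Cofoliation}
\author{Claude}
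\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend associates to a {\em cofoliation} on a stack a spectral sequence
which starts from cohomology groups of vector bundles and converges to de
Rham cohomology. We give a short proof of his theorem. We filter the
ordinary \v Cech--de Rham complex, counting a 1-form twice if it is
conormal to the flat connection, and compute the $E_1$-term with two
elementary homotopies.

The proof is the same for differentiable, holomorphic and algebraic stacks.
It includes the independence of the realization, which Behrend left as a
conjecture in the algebraic case.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth stack in the differentiable, holomorphic or algebraic
category. A cofoliation on $X$ provides, among other things, a homomorphism
of vector bundles $\phi:\Omega\to\Upsilon$ representing the cotangent
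complex. The main theorem of Behrend \cite[\S4.3]{B} asserts that it also
provides a spectral sequence
\begin{equation}\label{ss}
E_1^{m,n}=\bigoplus_{p+k=m}H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)
\Longrightarrow H^{m+n}_{DR}(X)\,,
\end{equation}
whose first differential is the sum of $\phi$ and a covariant derivative
$d$. Our purpose is to simplify the proof.

\subsubsection{Earlier constructions}

For $X=BG$ the spectral sequence goes back to Bott \cite{Bott}, and for
$X=[X_0/G]$ to Getzler \cite{Getzler}. In these cases $\phi$ is the dual
$\Omega_{X_0}\to\Gg^\vee$ of the infinitesimal action. If $G$ is compact,
the $E_1$-term is the Cartan model.

Behrend follows Getzler's method. He works with the space $K$ of \v Cech
cochains with values in $\Lambda\Omega\otimes S\Upsilon$. There $\phi$ and
$d$ fail to anticommute, so he builds a further operator $\iota$ out of
symmetric partial derivatives, and verifies the relations among the four
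operators on $K$. This uses special coordinates and, in the algebraic case,
the Lefschetz principle. A resolution by shifted groupoids then shows that
$K$ computes de Rham cohomology. Finally, the theorem of Frobenius is used
to compare two realizations of the cofoliation. This last step is not
available for algebraic stacks.

Arias Abad and Crainic \cite{AC} extend Bott's formula to all Lie
groupoids. Their spectral sequence comes from the Hodge filtration, and its
$E_1$-term has coefficients in representations up to homotopy. The same
filtration underlies the model of Kraasch-Tarnowsky \cite{KT} for proper
regular Lie groupoids. These results need no flat connection, but they
concern a different spectral sequence from~(\ref{ss}).

\subsubsection{This paper}

We observe that (\ref{ss}) comes from a filtration on the complex which
defines de Rham cohomology. A realization $X_0\to X$ of the cofoliation
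gives a foliation on each manifold $X_n$ of its nerve. Assign weight 1 to
all 1-forms, and weight 2 to those which vanish on the leaves. (For
$[X_0/G]$, this means that the Maurer--Cartan forms on $G^n\times X_0$
count twice.) The spectral sequence of the resulting filtration on
$\Gamma(X\lcom,\Omega\com_{X\lcom})$ is (\ref{ss}).

With this definition there is nothing to prove about the abutment. By
integrability, the de Rham differential raises the weight. It is therefore
absent from $E_0$, and the computation of $E_1$ is linear algebra
(Proposition~\ref{key}). The relation $\phi d+d\phi=0$ on cohomology is a
component of $d_1^2=0$, so $\iota$ is never needed. To compare two
realizations, we map both into their disjoint union, which is a third.

We use the definitions of \cite{B}, but none of its results, except in the
final remark, where we compare the two constructions. We do not reconstruct
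the complex $K$, which is not part of the statement of the theorem.

\subsubsection{Sources}

The closest earlier argument is Totaro's proof of
\cite[Theorem~2.1]{Totaro}. That theorem computes the Hodge cohomology of a
quotient stack, and is due to Simpson and Teleman \cite{ST} in
characteristic zero. Without the filtration and the de Rham differential,
our Diagram~(\ref{zigzag}) is the one Totaro uses. Its middle term is also
implicit in Behrend's shifted groupoids, and is a relative of the
semi-simplicial Weil algebra of Kamber and Tondeur \cite{KaTo}. The
contractibility of relative differentials on a \v Cech nerve is a familiar
device; see \cite[Lemma~2.15]{BdJ} and \cite[\S2]{Bhatt}. The powers of the
conormal ideal and the partial connection on the conormal bundle are
classical tools of foliation theory \cite{BottFol,KaTo}. What we add is the
use of the weight filtration to obtain (\ref{ss}), with its first
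differential, from these ingredients, and the comparison of realizations.

\subsection{Notation}

\subsubsection{General setup}

Our three categories are those of \cite{B}. Thus a {\em manifold} is a
differentiable or complex manifold (Hausdorff and second countable), or a
smooth scheme of finite type over a field of characteristic zero. The
ground field is $\kk$. Formulas written with points are to be read with
points valued in an arbitrary manifold.

For a presentation $X_0\to X$ of a stack, $X_n$ is the $(n+1)$-fold fibred
product of $X_0$ over $X$. A monotone map
$\theta:\{0,\ldots,n\}\to\{0,\ldots,n'\}$ gives a {\em structure map}
$X_{n'}\to X_n$. Among these are the face map $\hat\pi_q$, which omits the
$q$-th object, the degeneracy $\iota_q$, which repeats it, and the
projections $\pi_{ij}:X_n\to X_1$, for $i\leq j$.

\subsubsection{\v Cech complexes}

Let $(A,\delta)$ be a complex of sheaves on $X\lcom$, that is, a complex
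$A_n$ on each $X_n$, with compatible pullbacks along the structure maps. We
write
$$\Cech(A,\delta)=\Big(\bigoplus_n\Gamma(X_n,A_n),\
\del+(-1)^n\delta\Big)\,,\qquad \del=\sum_q(-1)^q\hat\pi_q\upst\,,$$
graded by total degree. If $A$ is a sheaf of differential graded algebras,
this is a differential graded algebra under the cup product.

Suppose that vector bundles on the $X_n$ have no higher cohomology. Then,
by cohomological descent, $\Cech(V,0)$ computes $H\upst(X,V)$ for every
vector bundle $V$ on $X$, and $\Cech(\Omega\com_{X\lcom},\ddr)$ computes
$H\upst_{DR}(X)$, compatibly with morphisms of presentations (see
\cite[\S5]{Deligne}, \cite{ictp}). Here $\ddr$ is the exterior derivative.
Apart from this, we only use the spectral sequence of a filtered complex.

\section{Cofoliations and Flat Groupoids}

\subsection{Definition}\label{def}

We recall the definition from \cite[\S3.2]{B}. Let $E$ be a vector bundle
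on $X$ and $a:E\to T_X$ a surjective linear map to the tangent stack, with
kernel $\phi:N\to E$. Thus $N$ is a vector bundle and $T_X=[E/N]$: an
isomorphism $a(e)\to a(e')$ is an element $\nu\in N$ with
$\phi(\nu)=e'-e$, and isomorphisms are composed by addition. The dual of
$\phi$ is written $\phi:\Omega\to\Upsilon$. The pullbacks of $\Omega$ and
$\Upsilon$ to $X_n$ are written $\Omega_n$ and $\Upsilon_n$. They should
not be confused with the cotangent bundle $\Omega_{X_n}$.

A {\bf cofoliation} consists of such a map $a$, together with compatible
Lie algebroid structures on the bundles $E_{T_U}=E\times_{T_X}T_U$, for all
smooth $U\to X$. It is required to have a {\bf realization}. This is a
presentation $X_0\to X$ with an isomorphism $T_{X_0}\cong E|_{X_0}$ over
$T_X$, subject to the following condition. For $U\to X$ smooth, the tangent
bundle of $X_0\times_XU$ is the pullback of $E_{T_U}$, so every local
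section $\xi$ of $E_{T_U}$ lifts to a vector field $\tilde\xi$ on
$X_0\times_XU$. The condition is that $\xi\mapsto\tilde\xi$ preserve
brackets.

\begin{numrmk}\label{union}
Except for the surjectivity of $X_0\to X$, these conditions are local on
$X_0$. So we may replace a realization by the disjoint union of an open
cover. For the same reason, {\em the disjoint union of two realizations is
a realization}.
\end{numrmk}

\subsection{The flat connection}

Fix a realization. Let
$W_n=\Upsilon_n\otimes_\kk\kk^{n+1}=\bigoplus_{i=0}^n\Upsilon_n\eps_i$.
The $W_n$ form a sheaf on $X\lcom$, where pullback along the structure map
of $\theta$ sends $\eps_i$ to $\eps_{\theta(i)}$. Define
$$\kappa:\Omega_n\oplus W_n\longrightarrow\Upsilon_n\,,\qquad
\omega+\sum\alpha_i\eps_i\longmapsto\phi(\omega)-\sum\alpha_i\,.$$

\begin{lem}\label{cotangent}
We have $\Omega_{X_n}=\ker\kappa$, compatibly with all structure maps.
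\end{lem}
\begin{pf}
Since $T_{X_n}=T_{X_0}\times_{T_X}\ldots\times_{T_X}T_{X_0}$, a tangent
vector to $X_n$ consists of $e_0,\ldots,e_n\in E$ and $\nu_{ij}\in N$, such
that $\phi(\nu_{ij})=e_j-e_i$ and $\nu_{ij}+\nu_{jl}=\nu_{il}$. Map
$(E\oplus N^{n+1})|_{X_n}$ to $T_{X_n}$ by sending $(e;\nu_0,\ldots,\nu_n)$
to
$$e_i=e+\phi(\nu_i)\,,\qquad \nu_{ij}=\nu_j-\nu_i\,.$$
This map is surjective: take $e=e_0$ and $\nu_i=\nu_{0i}$. Its kernel
consists of the elements $(\phi(\nu);-\nu,\ldots,-\nu)$. The structure maps
act on both sides by reindexing. Now dualize.
\end{pf}

Let $\eE_n\subset T_{X_n}$ be the image of $E$, given by the equations
$\nu_{ij}=0$. Its annihilator is
$$C_n=\Big\{\sum\alpha_i\eps_i\ \Big|\ \sum\alpha_i=0\Big\}\subset W_n\,,
\qquad\text{and}\qquad \Omega_{X_n}/C_n=\Omega_n\,.$$
In the terminology of \cite{B}, $\eE_1$ is the connection on the groupoid
$X_1\toto X_0$, and the next lemma says that it is flat.

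\begin{lem}\label{integrable}
Each $\eE_n$ is integrable: $\ddr C_n\subset\Omega_{X_n}\wedge C_n$.
\end{lem}
\begin{pf}
As $C_n$ is spanned by the $\pi_{ij}\upst C_1$, we may assume $n=1$. Take
$U=X_0$ in the definition of a realization. Then $T_{X_1}$ is the pullback
of $E_{T_U}=\{(e_0,e_1,\nu_{01})\}$, and $\eE_1$ is the pullback of the
subbundle $H=\{\nu_{01}=0\}$. Along the identity section $U\to X_1$, the
bundle $\eE_1$ is the tangent bundle of this section. So $\xi$ lies in $H$
if and only if $\tilde\xi$ is tangent to the identity section. Tangency is
preserved by brackets, hence $H$ is closed under brackets. So is $\eE_1$,
which is spanned by lifts of sections of $H$.
\end{pf}

\subsection{The derived connection}

A {\em partial connection} on a vector bundle $V$ over $X_n$ is a
connection along $\eE_n$, in other words, a $\kk$-linear map
$V\to\Omega_n\otimes V$ satisfying the Leibniz rule. The structure maps
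respect the $\eE_n$, so partial connections pull back along them. By
Lemma~\ref{integrable}, $\ddr$ induces Bott's partial connection
$$B:C_n\longrightarrow(\Omega_{X_n}\wedge C_n)/\Lambda^2C_n
=\Omega_n\otimes C_n\,.$$
It commutes with pullback along structure maps, because $\ddr$ does.

Since $C_1=\Upsilon_1(\eps_1-\eps_0)$, we may regard $B$ as a partial
connection on $\Upsilon_1$. Its restriction to the identity section is an
ordinary connection on $\Upsilon_0$, the conormal bundle of the leaf
$X_0\subset X_1$. This is the {\bf derived connection} of
\cite[\S2.2]{B}.

\begin{lem}\label{connection}
The $n+1$ pullbacks of the derived connection to $X_n$ define one and the
same partial connection $\nabla$ on $\Upsilon_n$. On $C_n$ we have
$B(\sum\alpha_i\eps_i)=\sum(\nabla\alpha_i)\eps_i$.
\end{lem}
\begin{pf}
For $i\leq j$, let $\nabla^{ij}$ be the partial connection on $\Upsilon_n$
pulled back from $\Upsilon_1$ via $\pi_{ij}$. The pullbacks of the derived
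connection are the $\nabla^{ii}$. We have
\begin{equation}\label{edge}
B\big(\alpha(\eps_j-\eps_i)\big)=(\nabla^{ij}\alpha)(\eps_j-\eps_i)
\end{equation}
for sections $\alpha$ pulled back via $\pi_{ij}$, and hence for all
$\alpha$, by the Leibniz rule. On $X_2$, apply $B$ to the identity
$$\alpha(\eps_2-\eps_0)=\alpha(\eps_1-\eps_0)+\alpha(\eps_2-\eps_1)\,.$$
The coefficient of $\eps_1$ gives $\nabla^{01}=\nabla^{12}$. Pulling back
to $X_n$, we get $\nabla^{ij}=\nabla^{jl}$ whenever $i\leq j\leq l$. In
particular, $\nabla^{ii}=\nabla^{ij}=\nabla^{jj}$. This proves the first
claim, and the second follows from~(\ref{edge}).
\end{pf}

\section{The De Rham Complex}

\subsection{The weight filtration}

Let $I_n\subset\Omega\com_{X_n}$ be the ideal generated by $C_n$. We define
the {\bf weight filtration} by
$$F^m\Omega^p_{X_n}=I_n^{\,m-p}\cap\Omega^p_{X_n}\,,$$
where non-positive powers of $I_n$ are the unit ideal. It is
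multiplicative, it is respected by the structure maps, and it vanishes for
$m>2p$. Lemma~\ref{integrable} says that $\ddr$ preserves $I_n$, and hence
all its powers. Therefore
\begin{equation}\label{raises}
\ddr F^m\subset F^{m+1}\,.
\end{equation}
The associated graded algebra is
$$G_n=\Lambda\Omega_n\otimes\Lambda C_n\,,$$
with $\Omega_n$ in weight 1 and $C_n$ in weight 2. On each $X_n$ the
filtration is split by $\omega\mapsto\omega+\phi(\omega)\eps_0$, so passing
to the associated graded commutes with $\Gamma(X_n,\,\cdot\,)$.

\subsection{The \v Cech complexes of the graded pieces}

Consider the graded commutative algebras
$$L_n=\Lambda\Omega_n\otimes S\Upsilon_n\ \subset\
M_n=\Lambda(\Omega_n\oplus W_n)\otimes S\Upsilon_n
=L_n\otimes\Lambda W_n\,,$$
whose generators have the following degrees and weights:
$$\begin{array}{l|ccc}
 & \Omega_n & W_n & \Upsilon_n\\ \hline
\text{degree} & 1 & 1 & 2\\
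\text{weight} & 1 & 2 & 2
\end{array}$$
Let $F^m$ be the part of weight $\geq m$. The $L_n$ are pulled back from an
algebra $L$ on $X$. On $L$ degree and weight agree, and
$$L^m=\bigoplus_{p+k=m}\Lambda^{p-k}\Omega\otimes S^k\Upsilon\,.$$

Extend $\kappa$ to an $\O$-linear derivation of $M_n$ of degree 1,
vanishing on $\Upsilon_n$. Then $\kappa^2=0$, as this holds on generators.
We have $\kappa=\kappa_0+\phi$, where $\kappa_0$ is the part coming from
$W_n\to\Upsilon_n$, and $\phi$ the part coming from
$\Omega_n\to\Upsilon_n$. The first preserves the weight, and the second
raises it by one. By Lemma~\ref{cotangent}, we have inclusions of filtered
differential graded algebras on $X\lcom$
\begin{equation}\label{zigzag}
(\Omega\com_{X\lcom},0)\longrightarrow(M,\kappa)\longleftarrow(L,\phi)\,.
\end{equation}
On the associated graded algebras they induce the inclusions
\begin{equation}\label{grzigzag}
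(G,0)\longrightarrow(M,\kappa_0)\longleftarrow(L,0)\,.
\end{equation}

\begin{prop}\label{key}
Both maps
$\Cech(G,0)\to\Cech(M,\kappa_0)\leftarrow\Cech(L,0)$
are quasi-isomorphisms.
\end{prop}
\begin{pf}
These are maps of first quadrant double complexes. It suffices to show that
$M/G$ gives a complex which is exact for $\kappa_0$, and $M/L$ a complex
which is exact for $\del$.

{\em The Koszul homotopy.} Fix $n$ and write
$W_n=C_n\oplus\Upsilon_n\eps_0$. Let $\sigma$ be the $\O$-linear derivation
of $M_n$ of degree $-1$ which vanishes on $\Omega_n\oplus W_n$ and sends
$\alpha\in\Upsilon_n$ to $-\alpha\eps_0$. The derivation
$\kappa_0\sigma+\sigma\kappa_0$ is zero on $\Omega_n\oplus C_n$ and the
identity on $\Upsilon_n\eps_0\oplus\Upsilon_n$. So $M_n$ is the direct sum
of its eigenspaces, its kernel is $G_n$, and its other eigenvalues are
positive integers. Hence $(M_n/G_n,\kappa_0)$ is contractible, and so is
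its complex of global sections.

{\em The prism homotopy.} Fix $j>0$ and put
$Q^n=\Gamma(X_n,L_n\otimes\Lambda^jW_n)$. We show that $(Q,\del)$ is
contractible. For $-1\leq i\leq n$, let $P_i$ be the endomorphism of $Q^n$
induced by the projection of $W_n$ which keeps $\eps_0,\ldots,\eps_i$ and
kills the other $\eps_l$. Then $P_n=\id$, and $P_{-1}=0$, because $j>0$.
Since $\hat\pi_q\upst$ fixes $\eps_l$ for $l<q$ and sends it to
$\eps_{l+1}$ for $l\geq q$, we have
$$P_i\hat\pi_q\upst=\begin{cases}
\hat\pi_q\upst P_{i-1}&\text{if $q\leq i$}\,,\\
\hat\pi_q\upst P_{i}&\text{if $q>i$}\,.\end{cases}$$
Let $h_i=\iota_i\upst P_i:Q^{n+1}\to Q^n$, for $0\leq i\leq n$. The
simplicial identities give
$$h_i\hat\pi_q\upst=\begin{cases}
\hat\pi_q\upst h_{i-1}&\text{if $q<i$}\,,\\
P_{i-1}&\text{if $q=i$}\,,\\
P_{i}&\text{if $q=i+1$}\,,\\
\hat\pi_{q-1}\upst h_{i}&\text{if $q>i+1$}\,.\end{cases}$$
Put $h=\sum(-1)^ih_i$. In $h\del$, the terms of the first and last kind add
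up to $-\del h$. Thus $h\del+\del h=\sum_{i=0}^n(P_{i-1}-P_i)=-\id$.
\end{pf}

\subsection{The de Rham differential}

The algebra $\Lambda\Omega_n=\Omega\com_{X_n}/I_n$ of forms along $\eE_n$
inherits an exterior derivative. We may view $M_n$ as the algebra of such
forms with values in $\Lambda W_n\otimes S\Upsilon_n$, and $\nabla$ induces
a partial connection on these coefficients. Let $d:M_n\to M_n$ be the
covariant exterior derivative. It is the derivation of degree 1 and weight
1 which extends the exterior derivative of $\Lambda\Omega_n$ and satisfies
$$d\alpha=\nabla\alpha\,,\qquad d(\alpha\eps_i)=(\nabla\alpha)\eps_i\,,
\qquad\text{for $\alpha\in\Upsilon_n$}\,.$$
It preserves $L_n$. Up to the sign $(-1)^n$, which we have put into the
definition of $\Cech$, our operators $\phi$ and $d$ on $L_n$ are those of
\cite[\S\S4.1, 4.2]{B}.

\begin{lem}\label{d}
The derivation $d$ commutes with the structure maps and anticommutes with
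$\kappa_0$. It preserves $G$, and on $G$ it is the map
$\gr^m\to\gr^{m+1}$ induced by $\ddr$.
\end{lem}
\begin{pf}
By the first part of Lemma~\ref{connection}, $\nabla$ is compatible with
the structure maps, and hence so is $d$. The derivation
$d\kappa_0+\kappa_0d$ vanishes on $L_n$, because $d$ preserves $L_n$ and
$\kappa_0$ kills it. It vanishes on $W_n$, because
$d\kappa_0(\alpha\eps_i)=-\nabla\alpha$ and
$\kappa_0d(\alpha\eps_i)=\nabla\alpha$, the sign changing as $\kappa_0$
passes a 1-form. So it is zero.

The map induced by $\ddr$ is a derivation of $G_n$. It is the exterior
derivative on $\Lambda\Omega_n$, and it is $B$ on $C_n$. By the second part
of Lemma~\ref{connection}, it agrees with $d$ on these generators.
\end{pf}

\subsection{Conclusions}

\begin{them}\label{main}
Let $X$ be a differentiable stack, a holomorphic stack with relatively
Stein diagonal, or an algebraic stack with affine diagonal. A cofoliation
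on $X$ determines a spectral sequence
$$E_1^{m,n}=\bigoplus_{p+k=m}H^n(X,\Lambda^{p-k}\Omega\otimes S^k\Upsilon)
\Longrightarrow H^{m+n}_{DR}(X)\,.$$
Its first differential is $(-1)^n(\phi+d)$. Each row $E_1^{\bullet,n}$ is
the total complex of a double complex in $(p,k)$, with differentials
induced by $d$ and $\phi$. In all three categories, the spectral sequence
and the filtration on its abutment are independent of the realization.
\end{them}
\begin{pf}
By Remark~\ref{union}, we may choose the realization $X_0$ to be Stein in
the holomorphic case and affine in the algebraic case. By the hypothesis on
the diagonal, the same is then true of every $X_n$. So in all three cases
\v Cech complexes compute cohomology.

We take the spectral sequence of $\Cech(\Omega\com_{X\lcom},\ddr)$ with the
weight filtration. The filtration is finite in each degree, so the spectral
sequence converges to $H\upst_{DR}(X)$.

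{\em The $E_1$-term.} By (\ref{raises}), the associated graded complex is
$\Cech(G,0)$. The maps of Proposition~\ref{key} preserve degree and weight.
As $L^m$ sits in degree $m$, they give
$$E_1^{m,n}=H^{m+n}\big(\Cech(L^m,0)\big)=H^n(X,L^m)\,.$$

{\em The first differential.} A class in $E_1^{m,n}$ is represented by a
cochain $x\in F^m$ with $\del x\in F^{m+1}$, and
$$d_1[x]=[\del x]+[\pm\ddr x]\,,$$
where the sign is $(-1)^r$ on the component of $x$ over $X_r$.

The map $[x]\mapsto[\del x]$ is the first differential of the filtered
complex $\Cech(\Omega\com_{X\lcom},0)$. Since (\ref{zigzag}) consists of
morphisms of filtered complexes, it corresponds to the first differential
of $\Cech(L,\phi)$. This is $(-1)^n\phi$.

By Lemma~\ref{d}, the operator $\pm d$ acts on the \v Cech complexes of all
three terms of (\ref{grzigzag}), anticommutes with their differentials and
commutes with the two inclusions. On the left it induces
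$[x]\mapsto[\pm\ddr x]$, and on the right it induces $(-1)^nd$.

Thus $d_1=(-1)^n(\phi+d)$. Now $d$ raises $p$ and $\phi$ raises $k$, so
the three components of $d_1^2=0$ read $d^2=\phi d+d\phi=\phi^2=0$. Hence
each row is a double complex.

{\em Independence.} Let $X_0$ and $X_0'$ be two realizations as above. By
Remark~\ref{union}, $Z_0=X_0\amalg X_0'$ is another. Restriction from
$Z\lcom$ to $X\lcom$ respects the weight filtration and
Diagram~(\ref{zigzag}). So it gives a morphism of spectral sequences which
is the identity of $H\upst(X,L)$ on $E_1$, and the identity of
$H\upst_{DR}(X)$ on the abutment. It is therefore an isomorphism on every
page from $E_1$ on and, the filtrations being finite, it identifies the
filtrations on the abutment. The same holds for $X'\lcom$. The resulting
isomorphism between the spectral sequences of $X_0$ and $X_0'$ is
canonical, since it is the only one which is the identity on $E_1$.
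\end{pf}

\begin{prop}[naturality]
The spectral sequence is natural for morphisms of cofoliations.
\end{prop}
\begin{pf}
By definition \cite[\S3.2]{B}, such a morphism consists of $f:X\to X'$ and
a homomorphism $E\to E'$ over $T_X\to T_{X'}$, and these are induced by a
map of suitable realizations $X_0\to X_0'$. Passing to open covers, we may
assume both realizations to be Stein or affine. The description of tangent
vectors in Lemma~\ref{cotangent} is functorial, so pullback along
$X\lcom\to X'\lcom$ respects the weight filtration and
Diagram~(\ref{zigzag}). We obtain a morphism of spectral sequences. On
$E_1$ it is induced by $f\upst\Omega'\to\Omega$ and
$f\upst\Upsilon'\to\Upsilon$, so it does not depend on the choices made.
\end{pf}

\begin{prop}[multiplicativity]
The spectral sequence is one of differential graded algebras. The products
on $E_1$ and on the abutment are the cup products.
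\end{prop}
\begin{pf}
The cup product on $\Cech(\Omega\com_{X\lcom},\ddr)$ maps
$F^m\otimes F^{m'}$ into $F^{m+m'}$, and the maps in (\ref{grzigzag}) are
morphisms of algebras.
\end{pf}

\begin{numrmk}
Let us indicate how our filtration relates to the complex $K$. This remark
relies on \cite[\S4]{B}, and is not used above. Behrend compares $K$ with
the de Rham complex through two maps
$$K(X\lcom)\longrightarrow K(X\lcom[\ast])\longleftarrow
\Cech(\Omega\com_{X\lcom},\ddr)\,,$$
where $X\lcom[n]$ is the groupoid of the covering $X_{n+1}\to X_n$. In our
notation the middle term is $\bigoplus_{r,n}\Gamma(X_{r+n+1},M_n)$, and his
operator $\phi$ on it is $\kappa$. Filter it by weight. His operators $d$
and $\iota$ are built from derivations which preserve the ideal generated
by $C_{r+n+1}$ \cite[\S4.2]{B}, and the image of $C_{r+n+1}$ in $M_n$ is
$W_n$. So they raise the weight. The associated graded complex is therefore
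the \v Cech resolution of $\Cech(M,\kappa_0)$ for these coverings. Its
subcomplex $\bigoplus\Gamma(X_{r+n+1},L)$ resolves $\Cech(L,0)$ in either
direction. By Proposition~\ref{key}, both maps are isomorphisms on $E_1$.
Thus the spectral sequence of Theorem~\ref{main} is isomorphic to
Behrend's, from $E_1$ on.
\end{numrmk}

\begin{thebibliography}{99}

\bibitem{AC}
C.~Arias Abad and M.~Crainic.
Representations up to homotopy and Bott's spectral sequence for Lie
groupoids. {\em Adv. Math.} 248 (2013), 416--452. arXiv:0911.2859.

\bibitem{ictp}
K.~Behrend. Cohomology of stacks.
In {\em Intersection Theory and Moduli}, ICTP Lecture Notes 19, 2004.

\bibitem{B}
K.~Behrend. On the de Rham cohomology of differential and algebraic stacks.
{\em Adv. Math.} 198 (2005), 583--622. Section numbers refer to
arXiv:math/0410255.

\bibitem{Bhatt}
B.~Bhatt. Completions and derived de Rham cohomology. arXiv:1207.6193.

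\bibitem{BdJ}
B.~Bhatt and A.~J. de Jong. Crystalline cohomology and de Rham cohomology.
arXiv:1110.5001.

\bibitem{BottFol}
R.~Bott. Lectures on characteristic classes and foliations.
In {\em Lecture Notes in Math.} 279, Springer, 1972.

\bibitem{Bott}
R.~Bott. On the Chern--Weil homomorphism and the continuous cohomology of
Lie-groups. {\em Adv. Math.} 11 (1973), 289--303.

\bibitem{Deligne}
P.~Deligne. Th\'eorie de Hodge, III.
{\em Publ. Math. IH\'ES} 44 (1974), 5--77.

\bibitem{Getzler}
E.~Getzler. The equivariant Chern character for non-compact Lie groups.
{\em Adv. Math.} 109 (1994), 88--107.

\bibitem{KaTo}
F.~Kamber and Ph.~Tondeur.
{\em Foliated Bundles and Characteristic Classes}.
Lecture Notes in Math. 493, Springer, 1975.

\bibitem{KT}
A.~Kraasch-Tarnowsky. Perspectives on the Bott spectral sequence for Lie
groupoids. arXiv:2608.30743.

\bibitem{ST}
C.~Simpson and C.~Teleman. De Rham's theorem for $\infty$-stacks. Preprint.

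\bibitem{Totaro}
B.~Totaro. Hodge theory of classifying stacks.
{\em Duke Math. J.} 167 (2018), 1573--1621. The theorem number refers to
arXiv:1703.03545.

\end{thebibliography}

\end{document}
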